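\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ind}{\mathrm{ind}}
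\newcommand{\pt}{\mathrm{pt}}
\newcommand{\fgdg}{\text{\textup{-Mod}}_{\mathrm{fgdg}}}
\newcommand{\isom}{\xrightarrow{\;\sim\;}}

\begin{document}

\title[Graded Hecke algebras and the nilpotent cone]{Graded Hecke algebras and
sheaves on the nilpotent cone: a short proof of the derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group, not necessarily connected. Solleveld has described the
$G \times \C^\times$-equivariant constructible derived category of its nilpotent cone by means of
differential graded modules over twisted graded Hecke algebras. We deduce this description
directly from Lusztig's theorems on cuspidal local systems for connected groups.

The proof stays over the ground field $\C$. One adjunction shows that the relevant Ext groups are
freely generated in degree zero over a ring of Chern classes, and that splits the category into
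blocks. An automorphism of the field $\C$ rescales those Chern classes, and that yields formality
through an explicit pair of quasi-isomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The generalized Springer correspondence \cite{Lus-Int} sorts the simple equivariant perverse
sheaves on the nilpotent cone $\mf g_N$ of a connected reductive group $G$ into series. Each
series consists of the summands of one sheaf $K_N$, induced from a cuspidal local system.
Lusztig discovered that graded Hecke algebras appear as Ext algebras of such induced sheaves, once
the scaling action of $\C^\times$ is taken into account \cite{Lus-Cusp1,Lus-Cusp2}.

To recover a derived category from an Ext algebra, one has to know that the underlying
differential graded (dg) algebra is formal. Without the scaling action, this was established by
Rider \cite{Rid} and Rider--Russell \cite{RiRu1,RiRu2}. Solleveld \cite{Sol} treated
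$G \times \C^\times$-equivariant sheaves, also for the disconnected groups that occur in the local
Langlands program. The purpose of this paper is to give a simpler proof of his theorem.\\

\textbf{Main results}\\
Let $G$ be any complex reductive group. A cuspidal quasi-support $(M,\cC,q\cE)$ for $G$ determines
a twisted graded Hecke algebra $\HH (G,M,q\cE)$ and a semisimple perverse sheaf $K_N$ on $\mf g_N$,
see Paragraph \ref{par:setup}. Let $\cD^b_{G \times \C^\times}(\mf g_N,K_N)$ be the triangulated
category generated by the summands of $K_N$. We prove the following three statements from \cite{Sol}.

\begin{thmintro}\label{thm:A}
\textup{(see Theorem \ref{thm:Ext})}\\
The graded algebras $\HH (G,M,q\cE)$ and $\End^*_{\cD^b_{G \times \C^\times}(\mf g_N)}(K_N)$ are
canonically isomorphic.
\end{thmintro}

\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:main})}\\
The triangulated category $\cD^b_{G \times \C^\times}(\mf g_N,K_N)$ is equivalent to the derived
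category $\cD^b (\HH (G,M,q\cE)\fgdg)$ of finitely generated right dg modules.
\end{thmintro}

\begin{thmintro}\label{thm:C}
\textup{(see Theorem \ref{thm:blocks})}\\
The category $\cD^b_{G \times \C^\times}(\mf g_N)$ is the orthogonal direct sum of the subcategories
$\cD^b_{G \times \C^\times}(\mf g_N,K_N)$, one for each conjugacy class of cuspidal quasi-supports.
\end{thmintro}

In \cite{Sol} the category is first transported to positive characteristic, for which $G$ is
assumed to be defined over a finite extension of $\Z$. There the arguments of
\cite{Rid,RiRu1,RiRu2} are adapted. They involve a mixed version of the category, Koszul duality,
a second t-structure with projective resolutions in its heart, and a separate proof that the
resulting functor is triangulated.

The most direct earlier method that we know for theorems of this type is that of
Polishchuk--Van den Bergh \cite[Appendices A and B]{PoVB}, reworked by Antor \cite{Ant}. They
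treat other Springer sheaves, in four steps: compare with a variety over a finite field, prove
purity of the Ext algebra, lift Frobenius to a dg algebra, and apply a general theorem that purity
implies formality. Li \cite[Appendix A]{Li} also applies such a theorem, to generalized Springer
sheaves.

Our proof rests on two observations. The first is that, for every equivariant perverse sheaf $\cF$,
\[
\Hom^* (K_N,\cF) = \Hom^0 (K_N,\cF) \otimes A ,
\]
where $A$ is a polynomial ring generated by Chern classes (Proposition \ref{prop:free}). This
reduces Theorems \ref{thm:A} and \ref{thm:C} to Lusztig's results, with no further analysis of
Steinberg varieties. The second is that an automorphism of the field $\C$ multiplies these Chern
classes by one number $z$, read off from the cyclotomic character. The relations in the Hecke
algebra then force a power of the automorphism to act by a scalar in each degree. From that we
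write down the formality quasi-isomorphisms by hand (Proposition \ref{prop:formal}), without
lifting the automorphism to a dg algebra. Thus we need no change of characteristic, no integral
model of $G$, no theory of weights and no outside formality theorem.

What we do take from the literature is the definition of the objects involved, the classical
facts for connected groups collected in Theorem \ref{thm:Lus}, and the foundations of $\ell$-adic
sheaves recalled in Paragraph \ref{par:Galois}. Lusztig's theorems are deep, and they are the
starting point of \cite{Sol} as well. No result proved in \cite{Sol,Rid,RiRu1,RiRu2} is used.

Several ideas below are borrowed. That a lift of a grading automorphism implies formality is due
to Sullivan \cite[\S 12]{Sul} and Deligne \cite[\S 5.3]{Del}. General criteria of this kind, and
their application to Galois actions on \'etale cochains, can be found in \cite{CiHo,DCHo}. In
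Proposition \ref{prop:formal} we combine the usual truncation argument
\cite[Lemma 5.5.1]{RSW} with the product on a cone that is familiar from absolute Hodge cohomology
\cite{Bei}. We follow \cite{Ant} in obtaining dg algebras from the pro-\'etale topology. Finally,
Proposition \ref{prop:free} is close to the Ext computations in \cite[\S 4]{RiRu1}. Those are
derived from the orthogonal decomposition, whereas we argue in the opposite direction.\\

\textbf{Structure of the paper}\\
Section \ref{sec:alg} is purely algebraic and contains the formality criterion. In Section
\ref{sec:geom} we compute the Ext groups and obtain Theorem \ref{thm:A}. Theorems \ref{thm:C} and
\ref{thm:B} are proved, in that order, in Section \ref{sec:description}.

\section{Graded Hecke algebras and dg algebras}
\label{sec:alg}

Let $\mf t$ be a finite dimensional complex vector space and $R \subset \mf t^\vee$ a reduced root
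system, with base $\Delta$ and Weyl group $W^\circ$. Consider a finite subgroup
$W = W^\circ \rtimes \Gamma$ of $GL(\mf t)$ such that $\Gamma$ stabilizes $\Delta$. Fix a
$W$-invariant function $k : R \to \C$ and a 2-cocycle $\natural$ of $\Gamma = W / W^\circ$. We put
\[
A = \mc O (\mf t) \otimes \C [\mb r] ,
\]
graded so that $A_2 = \mf t^\vee \oplus \C \mb r$. The twisted graded Hecke algebra
\cite[Proposition 2.2]{AMS2} is
\begin{equation}\label{eq:PBW}
\HH = \HH_0 \otimes A, \qquad \HH_0 = \C [W,\natural] = \bigoplus\nolimits_{w \in W} \C N_w .
\end{equation}
Both factors are subalgebras, $\HH_0$ is the part of degree zero, $\mb r$ is central, and
\begin{equation}\label{eq:cross}
N_{s_\alpha} \xi - {}^{s_\alpha}\xi \, N_{s_\alpha} =
k(\alpha) \mb r \, \frac{\xi - {}^{s_\alpha}\xi}{\alpha}, \qquad
N_\gamma \xi = {}^\gamma \xi \, N_\gamma
\end{equation}
for $\xi \in \mc O (\mf t)$, $\alpha \in \Delta$ and $\gamma \in \Gamma$. With
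$\HH^\circ = \C [W^\circ] \otimes A$ we have $\HH = \HH^\circ \rtimes \C [\Gamma,\natural]$.

\subsection{Automorphisms and dg modules} \

\begin{lem}\label{lem:rigid}
Let $\psi$ be an automorphism of the graded algebra $\HH$ which fixes $A$ pointwise. Then
$\psi^{|W|} = \mathrm{id}$. If $W = W^\circ$ and $k$ vanishes nowhere, then $\psi = \mathrm{id}$.
\end{lem}
\begin{proof}
Modulo $\mb r$ we have $N_w \xi \equiv {}^w \xi N_w$ for all $w \in W$. As $W$ acts faithfully
on $\mf t$,
\[
\C N_w = \{ x \in \HH_0 : x \xi \equiv {}^w \xi \, x \bmod \mb r
\text{ for all } \xi \in \mf t^\vee \} .
\]
Hence $\psi (N_w) = c(w) N_w$ for a character $c$ of $W$, which gives the first claim. For the
second, apply $\psi$ to the relation $N_{s_\alpha} \alpha + \alpha N_{s_\alpha} = 2 k(\alpha) \mb r$.
This yields $c(s_\alpha) = 1$.
\end{proof}

We regard $\HH$ as a dg algebra with zero differential, and write $\cD (\HH)$ for the derived
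category of right dg modules. As in \cite[\S 11.1]{BeLu}, the objects isomorphic to a dg module
that is finitely generated over $\HH$ form a full subcategory. This is $\cD^b (\HH\fgdg)$.

\begin{lem}\label{lem:perfect}
$\cD^b (\HH\fgdg)$ is the triangulated subcategory of $\cD (\HH)$ generated by the modules
$e \HH$, where $e$ runs through the idempotents of $\HH_0$.
\end{lem}
\begin{proof}
Call that subcategory $\mc T$. Every $e \HH$ is finitely generated and $\mc K$-projective, and
these properties pass to shifts and cones. So $\mc T \subset \cD^b (\HH\fgdg)$.

The ring $\HH$ is Noetherian by \eqref{eq:PBW}, and $\HH_0$ is semisimple. A finitely generated
graded module $V$ therefore has a minimal graded projective resolution. Its $i$-th term
$\Tor_i^{\HH}(V,\HH_0) \otimes_{\HH_0} \HH$ is a finite sum of shifts of modules $e \HH$. Since $\HH$
is free over $A$ and $\HH_0 = \HH \otimes_A \C$,
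\[
\Tor_i^{\HH}(V,\HH_0) = \Tor_i^A (V,\C) = 0 \qquad \text{for } i > \dim \mf t + 1 .
\]
Thus $V$, with zero differential, belongs to $\mc T$. An arbitrary finitely generated dg module
$(V,d)$ is an extension of $V / \ker d$ by $\ker d$, and both of these have zero differential.
\end{proof}

\subsection{A criterion for formality} \

\begin{prop}\label{prop:formal}
Let $E$ be a dg algebra over a field, with cohomology in even degrees only. Let $B$ be a dg
$E$-bimodule, $u \in B^0$ a cocycle and $z$ a nonzero scalar which is not a root of unity.
Assume that
\begin{enumerate}[\textup{(}i\textup{)}]
\item the map $H^* (E) \to H^* (B)$, $a \mapsto a [u]$, is bijective;
\item $[u] a = z^n a [u]$ for all $n \in \Z$ and $a \in H^{2n}(E)$.
\end{enumerate}
Then there are quasi-isomorphisms of dg algebras $E \leftarrow S \to H^* (E)$.
\end{prop}
\begin{proof}
For $n \in \Z$ consider the chain map $\delta_n : E \to B$, $\delta_n (a) = z^n a u - u a$.
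These maps satisfy
\begin{equation}\label{eq:der}
\delta_{n+m}(a a') = \delta_n (a) a' + z^n a \, \delta_m (a') .
\end{equation}
Let $C_n$ be the shifted cone of $\delta_n$:
\[
C_n^i = E^i \oplus B^{i-1}, \qquad d(a,b) = (da, \delta_n (a) - db) .
\]
Define a product $C_n^i \times C_m^j \to C_{n+m}^{i+j}$ by
\[
(a,b)(a',b') = \big( a a', \, b a' + (-1)^i z^n a b' \big) .
\]
It is associative, with unit $(1,0) \in C_0^0$. It obeys the Leibniz rule, because by
\eqref{eq:der} both sides of that rule have second component
\[
\delta_n (a) a' + z^n a \, \delta_m (a') - (db) a' + (-1)^i b \, da'
- (-1)^i z^n (da) b' - z^n a \, db' .
\]
So $\bigoplus_n C_n$ is a dg algebra.

On $H^{2j}(E)$ the map $\delta_n$ is $a \mapsto (z^n - z^j) a [u]$. Hence $H^i (\delta_n)$ is zero for
$i = 2n$ and bijective for every other $i$. The long exact sequence of the cone shows that
\begin{equation}\label{eq:cone}
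H^i (C_n) = 0 \text{ for } i < 2n, \qquad H^{2n}(C_n) \isom H^{2n}(E) .
\end{equation}
Let $S_n \subset C_n$ be spanned by all elements of degree $< 2n$ and the cocycles of degree $2n$.
Then $S = \bigoplus_n S_n$ is a dg subalgebra of $\bigoplus_n C_n$. Map $S$ to $E$ by
$(a,b) \mapsto a$. Map $S$ to $H^* (E)$ by sending $(a,b) \in S_n^i$ to $[a]$ if $i = 2n$, and to 0 if
$i < 2n$. Both maps are homomorphisms of dg algebras, and by \eqref{eq:cone} both are
quasi-isomorphisms.
\end{proof}

\section{Induced sheaves and their Ext groups}
\label{sec:geom}

We use the equivariant constructible derived categories of \cite{BeLu}, with coefficients in $\C$.
For a subgroup $H$ of $G$ we write $\tilde H = H \times \C^\times$, where $(h,\lambda)$ acts on
$\mf g$ as $\lambda^{-2} \Ad (h)$. The graded space of morphisms in $\cD^b_{\tilde H}$ is denoted
$\Hom^*_{\tilde H}$. As the coefficients have characteristic zero,
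\begin{equation}\label{eq:inv}
\Hom^*_{\tilde H}(\cF,\cF') = \Hom^*_{\tilde H^\circ}(\cF,\cF')^{H / H^\circ} .
\end{equation}
By averaging projections, we see that an $\tilde H$-equivariant perverse sheaf is semisimple as
soon as it is semisimple for $\tilde H^\circ$. On the nilpotent cone of a reductive group $H$, the
simple equivariant perverse sheaves for $H$ and for $\tilde H$ are the same
\cite[\S 2.1.f]{Lus-Cusp1}. They are finite in number.

\subsection{Cuspidal quasi-supports} \
\label{par:setup}

The definitions in this paragraph come from \cite[\S 5]{AMS1} and \cite[\S 2, \S 4]{AMS2}. Let
$P^\circ = L U$ be a parabolic subgroup of $G^\circ$, with Levi factor $L$ and unipotent radical
$U$. Put
\[
T = Z(L)^\circ, \qquad M = Z_G (T), \qquad P = M U, \qquad N = N_G (P,M) .
\]
Then $M^\circ = M \cap G^\circ = N \cap G^\circ = L$. A cuspidal quasi-support $(M,\cC,q\cE)$
consists of such an $M$, a nilpotent $M$-orbit $\cC \subset \mf m_N$, and an irreducible
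$M$-equivariant local system $q\cE$ on $\cC$ which for $L$ is a direct sum of cuspidal local
systems. We fix $v \in \cC$ and let $\sC = \mathrm{IC}(\cC,q\cE)$ be the associated simple perverse
sheaf on $\mf m_N$.

Consider the projection $p$, the inclusion $i$ and the action map $\mu$:
\[
\mf m_N \xleftarrow{\; p \;} \mf m_N + \mf u \xrightarrow{\; i \;} \mf g_N, \qquad
\mu : G \times^P (\mf m_N + \mf u) \to \mf g_N .
\]
Parabolic induction is the functor
\[
\cI = \mu_! \, \ind_{\tilde P}^{\tilde G} \, p^* [2 \dim U] :
\cD^b_{\tilde M}(\mf m_N) \to \cD^b_{\tilde G}(\mf g_N) ,
\]
where $\ind_{\tilde P}^{\tilde G}$ is the induction equivalence \cite[\S 2.6.3]{BeLu}. Its right
adjoint is $\cR = p_* i^!$ and its left adjoint is $p_! i^*$. We write $\cI^\circ$ for induction from
$P^\circ$ to $G^\circ$, and we put
\[
K_N = \cI \sC .
\]
With $\mf m_N + \mf t + \mf u$ in place of $\mf m_N + \mf u$, the same recipe gives a complex $K$ on
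$\mf g$ whose restriction to $\mf g_N$ is $K_N$. By Theorem \ref{thm:Lus}.b below, these are the
complexes of \cite{Sol}, up to a shift.

Since $T$ is central in $M$, differentiation identifies $X^* (\tilde M) \otimes \C$ with
$A_2 = \mf t^\vee \oplus \C \mb r$. First Chern classes of characters thus define a homomorphism
$A \to H^*_{\tilde M}(\pt)$. In this way $A$ acts on every object of $\cD^b_{\tilde M}(\mf m_N)$,
commuting with all morphisms. By functoriality it acts on $K$ and on $K_N$. This is the action used
in \cite[\S 4]{Lus-Cusp1}.

The indivisible roots of $T$ in $\mf g$ form a root system $R$, with Weyl group
$W^\circ = N_{G^\circ}(L) / L$ and with a base $\Delta$ determined by $P$. The stabilizer of
$(\cC,q\cE)$ in $N_G (M) / M \subset GL(\mf t)$ is $W = W^\circ \rtimes \Gamma$, where $\Gamma$ is the
stabilizer in $N / M$. As $W^\circ$ permutes the possible $P$ transitively, the isomorphism class
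of $K_N$ depends only on the conjugacy class $[M,\cC,q\cE]_G$. For $\alpha \in \Delta$, let
$k(\alpha) \geq 2$ be the least integer such that $\mathrm{ad}(v)^{k(\alpha) - 1}$ annihilates
$\mf g_\alpha \oplus \mf g_{2 \alpha}$. It is independent of $v \in \cC$, because $M$ preserves the root
spaces.

For $n \in N$, the automorphism $[g,X] \mapsto [g n^{-1}, \Ad (n) X]$ of
$G \times^P (\mf m_N + \mf u)$ induces an isomorphism $\rho_n : \cI \sC \to \cI (n_* \sC)$. To an
$M$-equivariant morphism $b : n_* \sC \to \sC'$ we attach
\[
N_{n,b} = \cI (b) \circ \rho_n : \cI \sC \to \cI \sC' .
\]
When $\sC' = \sC$, we have $N_{n,b} N_{n',b'} = N_{n n', \, b \circ n_* b'}$. For every
$\gamma \in \Gamma$ choose a representative $n$ and an isomorphism $b$, and put $N_\gamma = N_{n,b}$.
By Schur's lemma the $N_\gamma$ multiply according to a 2-cocycle $\natural$ of $\Gamma$. The algebra
$\HH = \HH (G,M,q\cE)$ is the one associated with $(\mf t,R,W,k,\natural)$ in Section \ref{sec:alg}.

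Here is all that we need from generalized Springer theory.

\begin{thm}[Lusztig]\label{thm:Lus}
Suppose that $G$ is connected, so that $M = L$.
\begin{enumerate}[\textup{(}a\textup{)}]
\item The functors $\cI$ and $\cR$ send perverse sheaves to perverse sheaves.
\item The group $Z_L (v)^\circ / T$ is unipotent. The sheaf $\sC$ is clean: for the inclusion
$j : \cC \to \mf l_N$ we have $j_! j^* \sC = \sC = j_* j^* \sC$. It is annihilated by the functor
$p_! i^*$ for any proper parabolic subgroup of $L$.
\item The group $N_G (L)$ stabilizes $(\cC,q\cE)$, and $K_N$ is semisimple. Each simple
$G$-equivariant perverse sheaf on $\mf g_N$ is a summand of $K_N$ for precisely one class
$[L,\cC,q\cE]_G$. Restriction $\End^0_{\tilde G}(K) \to \End^0_{\tilde G}(K_N)$ is bijective.
\item The action of $A$ on $K$ extends to an isomorphism of graded algebras
$\HH \to \End^*_{\tilde G}(K)$.
\end{enumerate}
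\end{thm}

For (a) in this form see \cite[Proposition 4.7]{AHR} and \cite[\S 3]{AcMa}. The three claims in (b)
are \cite[Proposition 2.8]{Lus-Int}, \cite[Theorem 23.1]{Lus-CharV} and, given cleanness, the
definition of cuspidality in \cite[\S 2.2]{Lus-Cusp1}. Part (c) is the generalized Springer
correspondence \cite[Theorems 6.5 and 9.2]{Lus-Int}, carried over to $\mf g$ by the exponential
map. Part (d) is \cite[Theorem 8.11]{Lus-Cusp2}.

\subsection{Freeness over the Chern classes} \

From now on $G$ may again be disconnected. By Theorem \ref{thm:Lus}.a the functor $\cR$ still
preserves perversity, since that is a property of the underlying complex. Put $G_1 = G^\circ M$.
The components of $G / P$ are indexed by $G / G_1$. Hence $K_N$ is induced from the
$\tilde G_1$-equivariant object $\cI^\circ \sC$, and
\begin{equation}\label{eq:comp}
K_N = \bigoplus\nolimits_{g \in G / G_1} g_* \cI^\circ \sC
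\qquad \text{in } \cD^b_{\tilde G^\circ}(\mf g_N) .
\end{equation}
In particular $K_N$ is a semisimple perverse sheaf, for $\tilde G^\circ$ and therefore for $\tilde G$.

\begin{prop}\label{prop:free}
For every perverse sheaf $\cF \in \cD^b_{\tilde G}(\mf g_N)$, composition is an isomorphism
\[
\Hom^0_{\tilde G}(K_N,\cF) \otimes A \isom \Hom^*_{\tilde G}(K_N,\cF) .
\]
\end{prop}
\begin{proof}
By adjunction $\Hom^*_{\tilde G}(K_N,\cF) = \Hom^*_{\tilde M}(\sC,\cR \cF)$ as $A$-modules, and
$\cR \cF$ is perverse. So we may assume that $G = M$ and $K_N = \sC$. The action of $M / L$ commutes
with that of $A$, so by \eqref{eq:inv} we may assume that $M = L$, and then that $\sC$ is simple.

If the claim holds for the outer terms of a short exact sequence of perverse sheaves, then the
connecting maps in the long exact sequence vanish by parity, and the claim holds for the middle
term. So let $\cF$ be simple. If $\cF$ is a summand of a sheaf induced from a proper parabolic
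subgroup of $L$, both sides are zero by Theorem \ref{thm:Lus}.b and adjunction. Otherwise $\cF$ is
cuspidal, by Theorem \ref{thm:Lus}.c. Let $j'$ be the inclusion of the orbit that carries it.
Cleanness of $\cF$ gives
\[
\Hom^*_{\tilde L}(\sC,\cF) = \Hom^*_{\tilde L}(j'^* \sC, j'^* \cF) ,
\]
and by cleanness of $\sC$ this vanishes unless that orbit is $\cC$. In the remaining case, $\sC$
and $\cF$ correspond to representations $V$ and $V'$ of $\pi_0 (Z)$, where $Z$ is the stabilizer of
$v$ in $\tilde L$. Then
\begin{equation}\label{eq:orbit}
\Hom^*_{\tilde L}(\sC,\cF) = \big( \Hom_\C (V,V') \otimes H^*_{Z^\circ}(\pt) \big)^{\pi_0 (Z)} .
\end{equation}
Choose a cocharacter $\nu$ of the derived group of $L$ with $\Ad (\nu (\lambda)) v = \lambda^2 v$. By
Theorem \ref{thm:Lus}.b, $Z^\circ$ is the semidirect product of a unipotent group and the torus
$\{ (t \nu (\lambda), \lambda) : t \in T, \lambda \in \C^\times \}$. Therefore the composition
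$A \to H^*_{\tilde L}(\pt) \to H^*_{Z^\circ}(\pt)$ is bijective. In particular $\pi_0 (Z)$ acts trivially
on $H^*_{Z^\circ}(\pt)$, and \eqref{eq:orbit} equals $\Hom_{\pi_0 (Z)}(V,V') \otimes A$.
\end{proof}

\subsection{The Ext algebra} \

\begin{thm}\label{thm:Ext}
\begin{enumerate}[\textup{(}a\textup{)}]
\item The action of $A$ and the operators $N_\gamma$ extend canonically to an isomorphism of graded
algebras $\theta : \HH \to \End^*_{\tilde G}(K_N)$.
\item Let $\sC'$ come from any cuspidal quasi-support with the same $M$. Then
$b \otimes h \mapsto N_{n,b} \, \theta (h)$ is an isomorphism
\[
\bigoplus\nolimits_{n \in N / M} \Hom^0_{\tilde M}(n_* \sC,\sC') \otimes \HH^\circ \isom
\Hom^*_{\tilde G}(\cI \sC, \cI \sC') .
\]
\end{enumerate}
\end{thm}
\begin{proof}
First let $G$ be connected. By Theorem \ref{thm:Lus}.c--d, the composition
\[
\theta : \HH \to \End^*_{\tilde G}(K) \to \End^*_{\tilde G}(K_N)
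\]
is bijective in degree zero. By \eqref{eq:PBW} and Proposition \ref{prop:free} it is bijective in
all degrees. Lemma \ref{lem:rigid} shows that $\theta$ is the only graded isomorphism which extends
the action of $A$.

Now let $G$ be arbitrary. For $L$, the sheaf $\sC$ is a sum of simple cuspidal sheaves, all with
the same parameters $k$. The connected case gives an action of $\HH^\circ$ on the sheaf induced from
each isotypic component, hence a homomorphism
$\theta : \HH^\circ \to \End^*_{\tilde G^\circ}(\cI^\circ \sC)$. By uniqueness it is compatible with
transport of structure: for $n \in N$ and any isomorphism $b : n_* \sC \to \sC$,
\begin{equation}\label{eq:transport}
\cI^\circ (b) \circ n_* \theta (h) = \theta ({}^n h) \circ \cI^\circ (b)
\qquad (h \in \HH^\circ) .
\end{equation}
The group $M$ acts trivially on $\mf t$, hence on $\HH^\circ$. For $n \in M$ and $b$ the equivariant
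structure, \eqref{eq:transport} says that $\theta (h)$ is $M$-invariant. By \eqref{eq:inv} it is
$\tilde G_1$-equivariant, and induction to $\tilde G$ produces
$\theta : \HH^\circ \to \End^*_{\tilde G}(K_N)$. For $n$ representing $\gamma \in \Gamma$,
\eqref{eq:transport} becomes $N_\gamma \theta (h) = \theta ({}^\gamma h) N_\gamma$. So $\theta$ extends
to $\HH = \HH^\circ \rtimes \C [\Gamma,\natural]$. Its bijectivity is the case $\sC' = \sC$ of (b).

To prove (b), let $\sC''$ be any finite sum of simple cuspidal sheaves for $L$. We claim that
$b \otimes h \mapsto \cI^\circ (b) \theta (h)$ is an isomorphism
\begin{equation}\label{eq:conn}
\Hom^0_{\tilde L}(\sC,\sC'') \otimes \HH^\circ \isom
\Hom^*_{\tilde G^\circ}(\cI^\circ \sC, \cI^\circ \sC'') .
\end{equation}
For a pair of isomorphic simple summands this is the connected case. For a non-isomorphic pair,
the right hand side vanishes in degree zero by Theorem \ref{thm:Lus}.c, and in all degrees by
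Proposition \ref{prop:free}.

From Frobenius reciprocity for $G_1 \subset G$, \eqref{eq:inv} and \eqref{eq:comp} we get
\[
\Hom^*_{\tilde G}(\cI \sC, \cI \sC') = \Big( \bigoplus\nolimits_{g \in G / G_1}
\Hom^*_{\tilde G^\circ}(\cI^\circ \sC, g_* \cI^\circ \sC') \Big)^{M / L} .
\]
Again by Theorem \ref{thm:Lus}.c and Proposition \ref{prop:free}, the term for $g$ is zero unless
$g L g^{-1}$ is $G^\circ$-conjugate to $L$. In that case $G^\circ g$ meets $N$, because $W^\circ$ is
transitive on the parabolic subgroups with Levi factor $L$. As $N \cap G_1 = M$, only the terms
$g = n^{-1}$ with $n \in N / M$ remain. Each of them is $M$-stable and has
$g_* \cI^\circ \sC' = \cI^\circ (n^{-1}_* \sC')$. Now apply \eqref{eq:conn} with
$\sC'' = n^{-1}_* \sC'$ and take $M$-invariants.
\end{proof}

\begin{rem}
Theorem \ref{thm:A} is stated in \cite{Sol} for $K$ as well as for $K_N$. We do not need the
version for $K$, but the same proof gives it. The only further point is the vanishing of $\Hom^*$
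between the complexes $K$ for non-conjugate cuspidal supports of $G^\circ$. That follows from the
vanishing for the $K_N$, because the Fourier transform on $\mf g$ exchanges $K$ and $K_N$ up to a
shift \cite{Lus-Fourier}, \cite[\S 4]{Mir}.
\end{rem}

\section{The category $\cD^b_{G \times \C^\times}(\mf g_N)$ in terms of dg modules}
\label{sec:description}

\subsection{Decomposition into blocks} \

\begin{thm}\label{thm:blocks}
We have a finite orthogonal decomposition
\[
\cD^b_{\tilde G}(\mf g_N) = \bigoplus\nolimits_{[M,\cC,q\cE]_G} \cD^b_{\tilde G}(\mf g_N,K_N) .
\]
\end{thm}
\begin{proof}
Let $K_N$ and $K'_N$ come from two cuspidal quasi-supports, and suppose that
$\Hom^*_{\tilde G}(K_N,K'_N) \neq 0$. By Proposition \ref{prop:free} these sheaves have a common
summand. By \eqref{eq:comp} and Theorem \ref{thm:Lus}.c, $L$ and $L'$ are $G$-conjugate, so we may
assume that $(P',M') = (P,M)$. Theorem \ref{thm:Ext}.b then shows that the two quasi-supports are
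conjugate. This proves orthogonality.

The simple perverse sheaves generate $\cD^b_{\tilde G}(\mf g_N)$, so it remains to find any such
$\cF$ in some $K_N$. Apply Theorem \ref{thm:Lus}.c to a simple $\tilde G^\circ$-equivariant subobject
of $\cF$. That provides an $L$ and a simple cuspidal sheaf $\sC^\circ$ on $\mf l_N$ with
\[
0 \neq \Hom^0_{\tilde G^\circ}(\cI^\circ \sC^\circ,\cF) = \Hom^0_{\tilde L}(\sC^\circ,\cR \cF) =
\Hom^0_{\tilde M} \Big( \bigoplus\nolimits_{m \in M / L} m_* \sC^\circ, \cR \cF \Big) .
\]
The last direct sum is semisimple, and its simple summands come from cuspidal quasi-supports.
One of them, say $\sC$, has $\Hom^0_{\tilde G}(\cI \sC,\cF) \neq 0$. As $\cI \sC$ is semisimple, $\cF$ is
a summand of it.
\end{proof}

\subsection{An automorphism of the ground field} \
\label{par:Galois}

Fix a prime $\ell$ and identify the coefficient field $\C$ with $\Ql$. Our varieties remain defined
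over $\C$, but we give them the \'etale topology. For a linear algebraic group $H$ acting on a
variety $X$, let $\mc A_H (X)$ be the category of sheaves of $\Ql$-modules on the pro-\'etale site
of the simplicial scheme $(H^n \times X)_{n \geq 0}$. It is abelian and has enough injectives. We use
two standard facts.
\begin{itemize}
\item The $\ell$-adic version of $\cD^b_H (X)$ is the full subcategory of $\cD^+ (\mc A_H (X))$ formed by
the bounded complexes with cartesian, constructible cohomology sheaves. This is
\cite[\S 6.8]{BhSc}, combined with the simplicial description of equivariant derived categories by
cohomological descent \cite[Appendix B]{BeLu}.
\item Passage to the analytic topology is a fully faithful triangulated functor from this category
to $\cD^b_H (X)$, compatible with the six operations, perversity and Chern classes. See
\cite[\S 6.1.2]{BBD} for varieties, and \cite{Sun} for stacks such as $[X/H]$.
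\end{itemize}
When $H$ has finitely many orbits on $X$, the latter functor is an equivalence. Indeed,
$\cD^b_H (X)$ is then generated by the extensions by zero of equivariant local systems on orbits,
and those local systems are trivialized by finite \'etale covers. So we may work with the
$\ell$-adic versions of $\cD^b_{\tilde G}(\mf g_N)$ and $\cD^b_{\tilde M}(\mf m_N)$. We identify
$\End^*_{\tilde G}(K_N)$ with $\HH$ by Theorem \ref{thm:Ext}.

\begin{lem}\label{lem:Galois}
There exist an exact $\Ql$-linear autoequivalence $\sigma^*$ of $\mc A_{\tilde G}(\mf g_N)$, an
isomorphism $u : \sigma^* K_N \to K_N$ and a $z \in \Ql^{\,\times}$ of infinite order, such that
\[
u \circ \sigma^* (h) = z^n \, h \circ u \qquad \text{for all } n \text{ and all } h \in \HH_{2n} .
\]
\end{lem}
\begin{proof}
Choose a finitely generated field $F \subset \C$ over which $G$, $P$, $M$ and a finite set of
generators of $X^* (\tilde M)$ are defined. The algebraic numbers in $F$ form a number field, so
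$\mathrm{Gal}(F(\mu_{\ell^\infty}) / F)$ has finite index in $\Z_\ell^\times$. Pick an element $z^{-1}$
of infinite order in this group, and extend it to an automorphism $\sigma$ of $\C$.

For a variety $X_0$ over $F$, $\sigma$ acts on the scheme $X_0 \otimes_F \C$ via the second factor,
naturally in $X_0$. Pullback gives exact autoequivalences $\sigma^*$ of $\mc A_{\tilde G}(\mf g_N)$
and $\mc A_{\tilde M}(\mf m_N)$. They are $\Ql$-linear, as $\sigma$ does not act on the coefficients. By
transport of structure they preserve constructibility and perversity, and they commute with $\cI$.
In particular $\sigma^*$ permutes the finitely many simple equivariant perverse sheaves on
$\mf m_N$. After replacing $\sigma$ and $z$ by a power, we have an isomorphism
$u_M : \sigma^* \sC \to \sC$. Put $u = \cI (u_M)$, and define a graded automorphism of $\HH$ by
\[
\phi (h) = u \circ \sigma^* (h) \circ u^{-1} .
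\]
The Chern class of a character defined over $F$ is a $\sigma$-invariant element of
$H^2_{\tilde M}(\pt,\Ql (1))$, and $\sigma$ acts on $\Ql (1)$ by $z^{-1}$. So $\sigma^*$ acts by $z$ on
the image of $A_2$ in $H^2_{\tilde M}(\pt,\Ql)$. Since $u_M$ commutes with the action of $A$, it
follows that $\phi = z^n$ on $A_{2n}$.

Let $\psi$ be the automorphism of $\HH$ that equals $z^{-n} \phi$ on $\HH_{2n}$. It fixes $A$, so
$\psi^e = \mathrm{id}$ for $e = |W|$, by Lemma \ref{lem:rigid}. In other words, $\phi^e = z^{en}$ on
$\HH_{2n}$. Now replace $\sigma^*$ by $(\sigma^*)^e$, $z$ by $z^e$ and $u$ by
$u \circ \sigma^* (u) \circ \cdots \circ (\sigma^*)^{e-1}(u)$.
\end{proof}

\subsection{The derived equivalence} \

\begin{thm}\label{thm:main}
Let $G$ be any complex reductive group.
\begin{enumerate}[\textup{(}a\textup{)}]
\item For each cuspidal quasi-support there is a triangulated equivalence
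\[
\cD^b_{G \times \C^\times}(\mf g_N,K_N) \isom \cD^b \big( \HH (G,M,q\cE)\fgdg \big)
\]
under which $K_N$ corresponds to the free module of rank one.
\item Together these give a triangulated equivalence
\[
\cD^b_{G \times \C^\times}(\mf g_N) \isom
\bigoplus\nolimits_{[M,\cC,q\cE]_G} \cD^b \big( \HH (G,M,q\cE)\fgdg \big) .
\]
\end{enumerate}
Both parts hold with coefficients in $\C$ and with coefficients in $\Ql$.
\end{thm}
\begin{proof}
(a) Represent $K_N$ by a bounded below complex $I$ of injective objects of
$\mc A_{\tilde G}(\mf g_N)$. With $\sigma^*$, $u$ and $z$ from Lemma \ref{lem:Galois}, form the Hom
complexes
\[
E = \Hom^\bullet (I,I), \qquad B = \Hom^\bullet (\sigma^* I, I) .
\]
Then $E$ is a dg algebra with $H^* (E) = \HH$, and $B$ is a dg $E$-bimodule via
$a \cdot b \cdot a' = a \circ b \circ \sigma^* (a')$. Represent $u$ by a chain map, that is, by a cocycle
in $B^0$. Condition (i) of Proposition \ref{prop:formal} holds because $u$ is an isomorphism in the
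derived category, and condition (ii) is Lemma \ref{lem:Galois}. We obtain quasi-isomorphisms
$E \leftarrow S \to \HH$. By \cite[Theorem 10.12.5.1]{BeLu} they induce a triangulated equivalence
$\cD (E) \cong \cD (\HH)$ which sends $E$ to $\HH$.

Consider the triangulated functor
\[
\Phi : \cD^b_{\tilde G}(\mf g_N,K_N) \xrightarrow{\; R\Hom (I,-) \;} \cD (E) \cong \cD (\HH) .
\]
It sends $K_N$ to $\HH$ and is bijective on the graded endomorphisms of $K_N$. Hence it matches
the summands of $K_N$ with the modules $e \HH$, for idempotents $e \in \HH_0$, and it is bijective
on graded morphisms between such summands. By the five lemma and induction on the number of cones,
$\Phi$ is fully faithful. Its essential image is therefore the triangulated subcategory generated
by the $e \HH$, which is $\cD^b (\HH\fgdg)$ by Lemma \ref{lem:perfect}.

(b) Combine (a) with Theorem \ref{thm:blocks}.
\end{proof}

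\end{document}
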